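# Beyond the Square-Root Law in Covert Quantum Sensing: The Benefits of Adaptivity and Quantum Memory

Claude

*Autonomous unpublished manuscript*

**Abstract.** Motivated by covert radar, we study how reliably one of finitely many quantum channels can be identified in $n$ uses while a warden's state stays within relative entropy $\delta$ of its idle value. Tahmasbi and Bloch determined the error exponent, of order $\sqrt{n\delta}$, for classical-quantum channels and non-adaptive strategies. We allow all adaptive and entangled strategies. For classical-quantum channels, we determine the optimal exponent for any number of hypotheses. For quantum channels with full-rank Choi operators, we show that the square-root law generically fails: the optimal exponent has order $\sqrt{n\delta}\log(n/\delta)$. We obtain its constant in single-letter form, exactly for two hypotheses and within an explicit factor in general. The logarithmic gain requires both adaptivity and quantum memory.

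## I. Introduction

Signals that must go unnoticed have to hide in the statistical fluctuations of the adversary's noise. This typically limits a transmitter to about $\sqrt n$ active symbols in $n$ channel uses. The resulting square-root law governs both covert communication [2] and covert phase estimation [3].

Tahmasbi and Bloch [1] studied covert sensing of a parameter with finitely many values. Their main theorem states that, for classical-quantum (cq) channels and non-adaptive strategies, the optimal error is $\exp(-(c+o(1))\sqrt{n\delta})$, with $c$ given by a conditional Chernoff information. They also showed that unitary channels can be identified covertly without error. They did not treat noisy channels with quantum inputs, or adaptive strategies.

For classical channels, a benefit of adaptivity was exhibited in [4]. Chang and Bloch [5] later achieved a relative-entropy exponent of order $\sqrt n$ with sequential tests that may exceed the time budget, and gave converses that match for certain classes of policies. Subsequent quantum work has concentrated on bosonic channels [6], [7]. It includes a model in which the innocent input is thermal and can be imitated exactly, so that linear exponents are possible [8].

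Without covertness, the adaptive Stein exponent of two channels is a regularized relative entropy [9], [10], and computable bounds under an energy constraint appear in [11]. Logarithmic gains at low energy are known for the asymmetric error exponent of quantum illumination [12] and for entanglement-assisted covert communication [13], [14]. To our knowledge, no such gain, and no matching converse for adaptive quantum strategies, has been established in the sensing model of [1].

We make three contributions.

1. For cq-channels, we find the exact exponent over all adaptive strategies (Theorem 1).
2. For full-rank quantum channels, we show that the exponent generically has order $\sqrt{n\delta}\log(n/\delta)$ (Theorem 2). This is our main result. The constant is exact when at most two hypotheses share each idle output, as in target detection. Otherwise, we determine it only within a factor of at most $|\Theta|-1$, where $|\Theta|$ is the number of hypotheses.
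3. For the same channels, we prove that the order falls back to $\sqrt{n\delta}$ without adaptivity, even with arbitrarily entangled probes, and also without quantum memory (Theorem 3).

Sections II and III give the notation and the model. Section IV states the results and Section V proves them. Technical lemmas are proved in the appendices.

## II. Notation

All systems are finite dimensional and logarithms are natural. $\mathcal L(A)$ and $\mathcal D(A)$ are the operators and the states on $A$. We write $\|\cdot\|$ for the Euclidean or operator norm, $\|\cdot\|_1$ for the trace norm, and $\mathbb D$ for the quantum relative entropy. Identity tensor factors are omitted. For $\sigma>0$ and Hermitian $X$, let
$$\mathcal J_\sigma(X)=\int_0^\infty(\sigma+s)^{-1}X(\sigma+s)^{-1}ds,\qquad \|X\|_\sigma^2=\operatorname{tr}\big(X\mathcal J_\sigma(X)\big).$$
The map $\mathcal J_\sigma$ is the derivative of the logarithm at $\sigma$, and $\|\rho-\sigma\|_\sigma^2$ is the quantity $\eta(\rho\|\sigma)$ of [1]. Constants $C$, and those hidden in asymptotic notation, depend only on the channels and on fixed auxiliary parameters.

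## III. Problem formulation

Let $\Theta$ be finite. For each $\theta\in\Theta$, a channel $\mathcal M_\theta:\mathcal L(A)\to\mathcal L(BW)$ delivers $B$ to Alice and $W$ to the warden Willie. Its marginals are $\mathcal N_\theta$ and $\mathcal E_\theta$, and our results depend only on these. The innocent input is $\pi_0=|0\rangle\langle0|$, and $\sigma_\theta=\mathcal E_\theta(\pi_0)$.

In an *adaptive strategy*, Alice prepares a joint state of the first input and a memory of arbitrary finite size. After each use, she applies a channel to $B$ and her memory to produce the next input and a new memory. After $n$ uses, she measures and outputs an estimate. The *error* is the largest probability, over $\theta$, of a wrong estimate.

Willie keeps all his outputs, whose joint state is $\omega_\theta$. The *divergence under $\theta$* is $\mathbb D(\omega_\theta\|\sigma_\theta^{\otimes n})$. Let $E_{\rm ad}(n,\delta)$ be the infimum of the error over strategies whose divergence is at most $\delta$ under every $\theta$. The non-adaptive strategies of [1] are those that prepare all inputs in advance.

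Call $\theta'\ne\theta$ a *partner* of $\theta$, written $\theta'\sim\theta$, if $\mathcal N_{\theta'}(\pi_0)=\mathcal N_\theta(\pi_0)$. Let $\widetilde\Theta$ be the set of parameters with a partner, and let $r$ be the largest number of partners of any parameter. We make two assumptions throughout.

- **(A1)** The $\mathcal N_\theta$ are distinct and $\widetilde\Theta\neq\emptyset$. Thus $\theta$ is identifiable, but not by staying idle.
- **(A2)** Every output of $\mathcal E_\theta$ is supported in the support of $\sigma_\theta$. We restrict $W$ to that support, so that $\sigma_\theta>0$.

We consider any sequence $\delta=\delta_n$ with $\delta/n\to0$ and $n\delta/(\log\log n)^2\to\infty$. This includes the range of [1]. Set
$$k=\sqrt{2n\delta},\qquad \Lambda=\log(n/k).$$
Then $\Lambda\to\infty$, $k\Lambda=o(n)$, and $\Lambda^2e^{-ck}\to0$ for every $c>0$.

Let $A'$ be the orthogonal complement of $|0\rangle$. Operators defined on $A'$ are extended by zero. Every state on $A$ can be written as $\pi_0+tX_{\tau,c}$, where $t\in[0,1]$, $\tau\in\mathcal D(A')$, $c\in A'$, and
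$$X_{\tau,c}=\tau-\pi_0+|c\rangle\langle0|+|0\rangle\langle c|.$$
We measure the visibility of $\tau$ by
$$\eta_\theta(\tau)=\min_{c\in A'}\|\mathcal E_\theta(X_{\tau,c})\|_{\sigma_\theta}^2 .$$
This is a squared distance to a fixed real subspace, so it is continuous in $\tau$.

## IV. Main results

### A. Cq-channels

Suppose that $\mathcal N_\theta$ and $\mathcal E_\theta$ measure the input in a basis $\{|u\rangle\}_{u\in\mathcal U}$ containing $|0\rangle$, and output $\rho^u_{B|\theta}$ and $\rho^u_{W|\theta}$. We identify a distribution $P$ on $\mathcal U\setminus\{0\}$ with a diagonal state, so that $\eta_\theta(P)=\|\sum_uP(u)\rho^u_{W|\theta}-\sigma_\theta\|^2_{\sigma_\theta}$.

**Definition 1.** Let $\rho_\theta^P=\sum_uP(u)|u\rangle\langle u|\otimes\rho^u_{B|\theta}$. The Stein exponent $S_\theta(P)$ is the supremum of all $S$ for which there are tests on $N$ copies that accept $\rho^P_\theta$ with probability tending to one, and accept each $\rho^P_{\theta'}$, $\theta'\sim\theta$, with probability at most $e^{-NS}$ for all large $N$.

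By Stein's lemma [15], [16],
$$S_\theta(P)=\min_{\theta'\sim\theta}\sum_uP(u)\,\mathbb D(\rho^u_{B|\theta}\|\rho^u_{B|\theta'})\tag{1}$$
if $\theta$ has one partner or if the states commute. In general, a composite Stein exponent can be smaller than the pairwise minimum [17]; see [18] for regularized expressions.

**Theorem 1.** *For cq-channels,*
$$\lim_{n\to\infty}\frac{-\log E_{\rm ad}(n,\delta)}{\sqrt{2n\delta}}=\min_{\theta\in\widetilde\Theta}\ \sup_P\frac{S_\theta(P)}{\sqrt{\eta_\theta(P)}},\tag{2}$$
*with the conventions $0/0=0$ and $x/0=\infty$ for $x>0$.*

*Remark 1.* In this normalization, the non-adaptive constant of [1, Th. 1] is
$$\sup_P\frac{\min_{\theta\sim\theta'}\mathbb C(\theta\|\theta'|P)}{\sqrt{\max_\theta\eta_\theta(P)}},$$
where $\mathbb C$ is the conditional Chernoff information. If $r=1$, Alice's output states are invertible, and each $\eta_\theta$ is positive, then (2) is strictly larger. Indeed, a nonzero Chernoff information is then strictly below both relative entropies. For classical channels, (2) is the expression achieved by the sequential tests of [5]. Here it holds with a hard deadline and a converse for all strategies.

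### B. Full-rank channels: beyond the square-root law

We now drop the cq structure and assume the following for every $\theta\in\widetilde\Theta$.

- **(A3)** The Choi operator of $\mathcal N_\theta$ is positive definite. Any channel satisfies this after an arbitrarily small amount of depolarizing noise is added.
- **(A4)** $\eta_\theta(\tau)>0$ for all $\tau\in\mathcal D(A')$. Thus no probe is invisible to first order. For a cq warden, this says that no mixture of other inputs imitates $0$.

**Definition 2.** Give $\mathcal L(B)$ the Hilbert–Schmidt inner product, and define $v_\theta:A'\to\mathcal L(B)$ by
$$v_\theta a=\mathcal N_\theta(|a\rangle\langle0|)\,\mathcal N_\theta(\pi_0)^{-1/2}.$$
We show in Section V-C that $\|v_\theta\|<1$. For $\theta'\sim\theta$, let
$$H_{\theta\theta'}=(v_\theta-v_{\theta'})^\dagger(\mathbf 1-v_{\theta'}v_{\theta'}^\dagger)^{-1}(v_\theta-v_{\theta'}),\tag{3}$$
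and set
$$\kappa=\min_{\theta\in\widetilde\Theta}\ \max_{\tau\in\mathcal D(A')}\ \min_{\theta'\sim\theta}\frac{\operatorname{tr}(\tau H_{\theta\theta'})}{\sqrt{\eta_\theta(\tau)}}.$$

**Theorem 2.** *Under (A1)–(A4),*
$$\frac\kappa r-o(1)\ \le\ \frac{-\log E_{\rm ad}(n,\delta)}{\sqrt{n\delta/2}\,\log(n/\delta)}\ \le\ \kappa+o(1).$$
*In particular, the ratio converges to $\kappa$ when $r=1$, and hence whenever $|\Theta|=2$.*

The denominator is $(1+o(1))k\Lambda$. Taking $\tau$ maximally mixed shows that $\kappa=0$ exactly when some two partners' channels agree on all coherences $|a\rangle\langle0|$, $a\in A'$. Cq-channels are in this exceptional case, because they erase these coherences.

**Theorem 3.** *Under (A1)–(A4), the optimal error subject to divergence at most $\delta$ is $\exp(-\Theta(\sqrt{n\delta}))$ in each of the following cases:*

1. *the strategy is non-adaptive, with arbitrarily entangled inputs;*
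2. *the strategy is adaptive, but each output is measured, jointly with a reference, before the next input is prepared, and only classical data are kept;*
3. *the strategy is unrestricted and $\kappa=0$.*

*Remark 2.* Consider a qubit, $\Theta=\{0,1\}$, and $0<q<1$. With probability $1-q$, Alice receives $Z^\theta\rho Z^\theta$, where $Z$ is the Pauli phase flip, and Willie receives $\mathbf 1/2$. Otherwise, Alice receives $\mathbf 1/2$ and Willie receives $\rho$. Then $v_1=-v_0$, $\|v_0\|^2=(1-q)^2/(1-q/2)$, and $\eta_\theta=4q^2/(1-q^2)$. The exact constant is
$$\kappa=\frac{4(1-q)^2\sqrt{1-q^2}}{q^2(3-2q)}.$$

## V. Proofs

### A. Achievability proof of Theorem 1

Our strategies use pulse-position modulation, as in [1], [19]. A *run* consists of $m$ rounds of $L$ channel uses each, with the following property. If $Z$ denotes Willie's outputs from the earlier rounds of the run, then the joint state of $Z$ and the inputs of round $j$ is
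$$\frac1L\sum_{i=1}^L\rho^{(j)}_{ZA_i}\otimes\pi_0^{\otimes(L-1)}\tag{4}$$
for some state $\rho^{(j)}_{ZA}$. This allows feedback to correlate the inputs with $Z$.

**Lemma 1.** *Fix $m$ and $\theta$. The divergence of a run under $\theta$ is at most $C/L$. Suppose further that an initial coin makes the whole run idle with probability at least $\lambda>0$, and that for a fixed $X$ and every $j$,*
$$\big\|\rho^{(j)}_{ZA}-\rho^{(j)}_Z\otimes\pi_0-\sigma_\theta^{\otimes(j-1)L}\otimes X\big\|_1\to0\quad\text{as }L\to\infty.\tag{5}$$
*Then the divergence is at most $\big(m\|\mathcal E_\theta(X)\|^2_{\sigma_\theta}+o(1)\big)/(2\lambda L)$.*

*Proof.* See Appendix A. ∎

The *basic strategy* with $K$ probes in $N\ge K$ uses consists of $K$ independent runs with $m=1$ and $L=\lfloor N/K\rfloor$. Each run sends half of a maximally entangled state in a uniformly random position. Alice applies an informationally complete measurement to each resulting Choi state and uses maximum likelihood. By (A1), the Chernoff bound, and Lemma 1, there is $c>0$ such that
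$$\text{error}\le Ce^{-cK},\qquad\text{divergence}\le CK^2/N.\tag{6}$$

The next lemma reduces estimation to confirming a guess. It uses a rarely invoked fallback, an idea taken from almost-fixed-length tests [20].

**Lemma 2.** *Let $0<\gamma<1/3$ and $0\le e_n=O(k\Lambda)$. Suppose that for each $\theta\in\widetilde\Theta$ there is a test with at most $(1-3\gamma)n$ channel uses such that:*

1. *under $\theta$, it rejects with probability $e^{-\Omega(k)}$;*
2. *under each partner of $\theta$, it accepts with probability at most $e^{-e_n}$;*
3. *its divergence is at most $(1-\gamma)\delta$ under $\theta$, and $O(\delta)$ under every parameter.*

*Then $E_{\rm ad}(n,\delta)\le3e^{-e_n}$ for large $n$.*

*Proof.* See Appendix B. ∎

Both of our tests consist of $K$ independent runs. For constants $\mu,\eta>0$, we take
$$K=\left\lfloor\frac{(1-3\gamma)k}{\mu\sqrt\eta}\right\rfloor,\qquad L=\left\lfloor\frac{(1-3\gamma)n}{mK}\right\rfloor,\tag{7}$$
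and we arrange that Lemma 1 applies under $\theta$ with
$$\lambda=1-\gamma,\qquad \|\mathcal E_\theta(X)\|_{\sigma_\theta}^2\le(\mu/m)^2\eta.\tag{8}$$
The total divergence under $\theta$ is then at most
$$(1+o(1))\frac{(K\mu)^2\eta}{2(1-\gamma)(1-3\gamma)n}\le(1+o(1))\frac{1-3\gamma}{1-\gamma}\,\delta\le(1-\gamma)\delta$$
for large $n$. Under any parameter it is $O(K/L)=O(\delta)$. Hence (7) and (8) imply condition 3.

We now prove achievability in (2). Fix $\theta\in\widetilde\Theta$, a distribution $P$, and numbers $0<S<S_\theta(P)$ and $\eta>\eta_\theta(P)$. Take $m=1$ and $\mu=\gamma$. With probability $\gamma$, a run sends $u\sim P$ in a uniformly random position; otherwise it is idle. Then (8) holds. Except with probability $e^{-\Omega(k)}$, Alice collects at least $(1-\gamma)\gamma K$ copies of $\rho^P_\vartheta$, where $\vartheta$ is the true parameter. If she collects fewer, she rejects.

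Choose $N_0$ with $\gamma N_0S\ge\log2$, together with a test on $N_0$ copies that rejects $\theta$ with probability at most $\gamma/2$ and accepts each partner with probability at most $e^{-N_0S}$. Alice applies it to $M=\lfloor(1-\gamma)\gamma K/N_0\rfloor$ disjoint groups. She accepts if at least $(1-\gamma)M$ groups pass.

Condition 1 follows from Hoeffding's inequality. Under a partner, she accepts with probability at most
$$2^Me^{-(1-\gamma)MN_0S}\le e^{-(1-2\gamma)MN_0S}.$$
This exponent is $(1-O(\gamma)-o(1))kS/\sqrt\eta$. Apply Lemma 2 with the smallest exponent over $\theta$, let $\gamma\to0$, and optimize $P,S,\eta$ for each $\theta$. ∎

### B. Converse proof of Theorem 1

All our converses use covertness only through the following bound, which adapts the argument of [1], [21].

**Lemma 3.** *Consider a strategy with divergence at most $\delta$ under $\theta$. Write the average of its $n$ input states under $\theta$ as $\pi_0+tX_{\tau,c}$. Then, uniformly over strategies,*
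$$nt\sqrt{\eta_\theta(\tau)}\le(1+o(1))k.$$
*In particular, $nt=O(k)$ if (A4) holds for $\theta$.*

*Proof.* See Appendix A. ∎

Let $\theta$ attain the minimum in (2). We may assume that its value $\kappa_{\rm cq}$ is finite, so that $S_\theta(P)\le\kappa_{\rm cq}\sqrt{\eta_\theta(P)}$ for all $P$. Consider a covert strategy with error at most $\epsilon\in(0,1/2)$, and let $P$ be the diagonal of $\tau$. Then $\eta_\theta(P)=\eta_\theta(\tau)$.

We turn this fixed strategy into a test on $N\to\infty$ copies of $\rho^P_\vartheta$, where $\vartheta$ is $\theta$ or a partner. Fix $\mu>nt$, read the labels of the copies, and simulate $M=\lfloor N/\mu\rfloor$ independent executions of the strategy. To simulate a channel use, measure its input. On outcome $0$, prepare the common state $\rho^0_{B|\theta}$. On outcome $u\neq0$, supply an unused copy with label $u$, and reject if none remains. Accept if at least $(1-2\epsilon)M$ executions output $\theta$.

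Under $\theta$, one execution requests label $u$ an average of $ntP(u)$ times. By the law of large numbers, the supply suffices and the test accepts with probability tending to one. Under a partner, the acceptance probability is at most its value with unlimited supply, hence at most $2^M\epsilon^{(1-2\epsilon)M}$. Definition 1, the limit $\mu\downarrow nt$, and Lemma 3 give
$$(1-2\epsilon)\log(1/\epsilon)-\log2\le ntS_\theta(P)\le(1+o(1))\kappa_{\rm cq}k.$$
Only sequences with $\epsilon\to0$ can have a positive exponent, so the converse follows. ∎

### C. Achievability proof of Theorem 2

We construct a detector that clicks with constant probability under $\theta$, but with probability $O(1/L)$ under a partner. Covertness already forces $L=\Theta(n/k)$, so each click contributes about $\Lambda$ to the exponent.

*Step 1: dilations.* Fix $\theta\in\widetilde\Theta$ and let $\beta=\mathcal N_\theta(\pi_0)$, which is positive definite by (A3). Take an environment $F=F_0\oplus F_1$ of dimension $\dim A\dim B$, with $F_0\cong B$. Let $\Pi$ and $\Pi^\perp$ project onto $F_0$ and $F_1$. Identify $B\otimes F_0$ with $\mathcal L(B)$ so that $\operatorname{tr}_F|y\rangle\langle y'|=yy'^\dagger$. Then $\Phi=\beta^{1/2}$ purifies $\beta$.

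For $\vartheta$ equal to $\theta$ or a partner, choose a Stinespring isometry $V_\vartheta:A\to B\otimes F$ of $\mathcal N_\vartheta$ with $V_\vartheta|0\rangle=\Phi$. Willie's output is obtained by applying a channel to $F$. Since $\mathcal N_\vartheta(|a\rangle\langle0|)=(\Pi V_\vartheta a)\beta^{1/2}$, we have
$$v_\vartheta=\Pi V_\vartheta|_{A'}.$$

By (A3), the Kraus operators of $V_\vartheta$ form a basis of the maps $A\to B$. Therefore
$$T\mapsto TV_\vartheta\ \text{ is a linear bijection from }\mathcal L(F)\text{ onto the maps }A\to B\otimes F.\tag{9}$$
Because $\beta>0$, we have $T\Phi=0$ if and only if $T\Pi=0$. Given a nonzero $a\in A'$, use (9) to choose $T$ with $T\Phi=0$ and $TV_\vartheta a\ne0$. Then $\Pi^\perp V_\vartheta a\neq0$. Thus $\Pi^\perp V_\vartheta$ is injective on $A'$, and $\|v_\vartheta\|<1$.

*Step 2: an ideal detector.* Let $v,w:\mathcal A\to\mathcal Y$ be strict contractions between Hilbert spaces. Put
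$$H=(v-w)^\dagger(\mathbf 1-ww^\dagger)^{-1}(v-w),\qquad Q=(\mathbf 1-w^\dagger w)^{-1}(\mathbf 1-w^\dagger v).$$
Completing the square in $b-a$ and using $\mathbf 1+w(\mathbf 1-w^\dagger w)^{-1}w^\dagger=(\mathbf 1-ww^\dagger)^{-1}$ gives
$$g(a,b):=\|va-wb\|^2-\|a-b\|^2=\langle a,Ha\rangle-\langle b-Qa,(\mathbf 1-w^\dagger w)(b-Qa)\rangle.\tag{10}$$
Thus $H$ measures the largest gain in squared distance from one query, when feedback lets the inputs differ under the two hypotheses.

An *$m$-query circuit* starts from a unit vector in $\mathcal A\oplus\mathbb C^2$. Given a contraction $x:\mathcal A\to\mathcal Y$, it applies
$$x\oplus\mathbf 1,\ U_1,\ x\oplus\mathbf 1,\ U_2,\ \dots,\ x\oplus\mathbf 1,\ U_m$$
in this order. The $U_j$ are fixed contractions defined on $\mathcal Y\oplus\mathbb C^2$, with values in $\mathcal A\oplus\mathbb C^2$ for $j<m$. The *click probability* is the squared norm of the result.

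**Lemma 4.** *Let $a$ be a unit vector with $\langle a,Ha\rangle>0$, and let $\gamma>0$. For all sufficiently small $s>0$ and all sufficiently large $m$, there is an $m$-query circuit with the following properties.*

1. *For $x=w$, the click probability is zero.*
2. *For $x=v$, the click probability is at least $s(\langle a,Ha\rangle-\gamma)$, and the $\mathcal A$-component before every query is $\sqrt{s/m}\,a$.*

*Proof.* See Appendix C. ∎

*Step 3: implementing a query.* The vector $v_\vartheta a$ lies partly in the environment. Alice can nevertheless recover it by spreading one probe over $L$ uses, as in Lloyd's quantum illumination [22]. The decoder resembles that of port-based teleportation [23].

**Lemma 5.** *There is a contraction $D_L:\mathbb C^L\otimes B^{\otimes L}\to\mathcal L(B)\otimes B^{\otimes L}$, depending only on $\beta$ and $L$, such that for all $a\in A'$ and all $\vartheta$ as above,*
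$$\Big\|D_L\frac1{\sqrt L}\sum_{i=1}^L|i\rangle\otimes(V_\vartheta a)_i\otimes\Phi^{\otimes(L-1)}-v_\vartheta a\otimes\Phi^{\otimes L}\Big\|\le\frac{C\|a\|}{\sqrt L}.$$
*The output factor $\mathcal L(B)$ is a new register held by Alice.*

*Proof.* See Appendix D. ∎

Let $R\cong A'$ be a reference, and take $\mathcal A=A'\otimes R$ and $\mathcal Y=\mathcal L(B)\otimes R$. Alice encodes her register $\mathcal A\oplus\mathbb C^2$ into $L$ inputs and a memory $(\mathbb C^L\otimes R)\oplus\mathbb C^2$ by the isometry
$$(a\otimes y)\oplus\xi\ \mapsto\ \frac1{\sqrt L}\sum_i\big(a_i\otimes|0\rangle^{\otimes(L-1)}\big)\otimes\big(|i\rangle\otimes y\big)\ +\ |0\rangle^{\otimes L}\otimes\xi .$$
She sends the inputs. She then applies $D_L$ on the first summand and the identity on the second, and sets $B^{\otimes L}$ aside.

Each contraction, including each $U_j$, is realized as one outcome of a two-outcome measurement. On the other outcome, she aborts and sends $|0\rangle$ for the rest of the run. A run *clicks* if it never aborts.

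Lemma 5 is an operator-norm bound, so it remains valid with a reference. By induction, the non-aborted vector after $j\le m$ queries equals the ideal vector for $x=v_\vartheta\otimes\mathbf 1_R$, tensored with $\Phi^{\otimes jL}$, up to an error $O(L^{-1/2})$. Tracing out Alice's systems shows that every round has the form (4), whatever the true parameter.

*Step 4: the test.* We may assume $\kappa>0$. Let $\tau$ attain the maximum for $\theta$ in Definition 2, and let $c$ attain $\eta_\theta(\tau)$. Put $g_*=\min_{\theta'\sim\theta}\operatorname{tr}(\tau H_{\theta\theta'})>0$. Fix $\eta>\eta_\theta(\tau)$ and a small $\gamma<g_*/2$.

Let $a\in A'\otimes R$ purify $\tau$. For each partner $\theta'$, apply Lemma 4 to $v_\theta\otimes\mathbf 1_R$ and $v_{\theta'}\otimes\mathbf 1_R$, using common values of $s$ and $m$. Set $h=s/m$. For a small $p>0$, each run is independently of one of three kinds.

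- With probability $p^2$, Alice picks a partner uniformly and implements its circuit.
- With probability $p$, she sends a decoy. In every round, she puts the pure state $\nu$ with vector proportional to $|0\rangle+ph\,c$ in a uniformly random position.
- Otherwise, she is idle.

We check (5) under $\theta$. For a circuit run, Step 3 and Lemma 4 show that
$$\rho^{(j)}_{ZA}=h\,\sigma_\theta^{\otimes(j-1)L}\otimes\tau+(\text{an operator on }Z)\otimes\pi_0+O(L^{-1/2})$$
in trace norm. Hence (5) holds for such a run with $X=h(\tau-\pi_0)$.

For a decoy, $\rho^{(j)}_{ZA}=\rho_Z^{(j)}\otimes\nu$. The first part of Lemma 1 and Pinsker's inequality give $\|\rho_Z^{(j)}-\sigma_\theta^{\otimes(j-1)L}\|_1\to0$. Hence (5) holds with $X=\nu-\pi_0$.

By linearity, the mixture satisfies (5) with
$$X=p^2h(\tau-\pi_0)+p(\nu-\pi_0)=p^2h\big(X_{\tau,c}+O(p)\big).$$
For a sufficiently small fixed $p$, (8) therefore holds with $\mu=p^2s$. Choose $K$ and $L$ by (7).

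Alice accepts if, for every partner, its circuit clicks in at least $J=K\mu(g_*-2\gamma)/r$ runs. Under $\theta$, each run produces a click for a given partner with probability at least $\mu(g_*-\gamma)/r-o(1)$. Hoeffding's inequality gives condition 1 of Lemma 2.

Under a partner $\theta'$, the circuit for $\theta'$ clicks with probability at most $C/L$. Alice thus accepts with probability at most $2^K(C/L)^J$. Since $K=\Theta(k)$ and $\log L=\Lambda+O(1)$, the exponent is
$$(1-o(1))(1-3\gamma)\frac{g_*-2\gamma}{r\sqrt\eta}\,k\Lambda .$$
Apply Lemma 2, and then let $\gamma\to0$ and $\eta\downarrow\eta_\theta(\tau)$ for each $\theta$. ∎

### D. Converse proof of Theorem 2

Fix partners $\theta,\theta'$. Write $V=V_\theta$, $V'=V_{\theta'}$, $v=v_\theta$, $w=v_{\theta'}$, and $H=H_{\theta\theta'}$. Purify Alice's strategy, so that her initial state is pure and her operations are isometries.

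For any linear map $Y:A\to B\otimes F$, let $\Psi(Y)$ be the final vector obtained by using $Y$ at every channel use. It is polynomial in $Y$, and $\|\Psi(Y)\|\le1$ if $\|Y\|\le1$. Since Alice never acts on the environments, $\Psi(TY)=T^{\otimes n}\Psi(Y)$ for $T\in\mathcal L(F)$. Comparing dilations through an operator on the environment is a known device; see, e.g., [10].

Let $\Gamma$ be the measurement operator for the estimate $\theta$. If the error is at most $\epsilon$, then
$$\|(\mathbf 1-\Gamma)\Psi(V)\|\le\sqrt\epsilon,\qquad\|\Gamma\Psi(TV')\|\le\|T\|^n\sqrt\epsilon.\tag{11}$$

**Lemma 6.** *There is $\zeta_0\in(0,1)$ such that every $Y$ with $Y|0\rangle=\Phi$ and $\|\Pi^\perp Y\|\le\zeta_0$ can be written as $TV'$ with $\|T\|^2\le1+C\|\Pi(Y-V')\|^2$.*

*Proof.* Let $C_0\ge1$ bound the norm of the inverse of (9), and put $\zeta_0=1/(2C_0)$. Write $\Pi(Y-V')=T_1V'$ and $\Pi^\perp Y=T_2V'$. Both maps annihilate $|0\rangle$, so $T_1\Pi=T_2\Pi=0$. By uniqueness, $T_1=\Pi T_1$ and $T_2=\Pi^\perp T_2$. Also $\|T_1\|\le C_0\|\Pi(Y-V')\|$ and $\|T_2\|\le1/2$.

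Take $T=\Pi+T_1+T_2$. For $x\in F_0$ and $y\in F_1$, the Cauchy–Schwarz inequality gives
$$\|T(x+y)\|^2\le(\|x\|+\|T_1\|\|y\|)^2+\tfrac14\|y\|^2\le(1+4\|T_1\|^2)(\|x\|^2+\|y\|^2).\qquad∎$$

**Lemma 7.** *For every $\gamma\in(0,1)$, there are maps $Y(z):A\to B\otimes F$, holomorphic for $|z|<1$ and near $z=1$, such that:*

1. *$Y(z)|0\rangle=\Phi$, $Y(z)A'\perp\Phi$, and $\|Y(z)|_{A'}\|<1$ for $|z|<1$;*
2. *$Y(1)=V$ and $\Pi Y(0)=\Pi V'$;*
3. *$0\le V^\dagger\frac{dY}{dz}(1)\le H+\gamma\mathbf 1_{A'}$.*

*Proof.* See Appendix E. ∎

We also use Julia's lemma [24, Ch. 4]. If $\varphi$ is holomorphic on the open unit disc and near $1$, with $|\varphi|\le1$ on the disc and $\varphi(1)=1$, then $\varphi'(1)\ge0$ and
$$|1-\varphi(z)|^2\le\varphi'(1)\,(1-|\varphi(z)|^2)\frac{|1-z|^2}{1-|z|^2}.$$
For real $z\in[0,1)$, this implies
$$|\varphi(z)|\ge1-2\varphi'(1)\frac{1-z}{1+z}.\tag{12}$$

Let $\lambda>0$ be strictly below $\limsup_n(-\log E_{\rm ad})/(k\Lambda)$. We must show that $\lambda\le\kappa$. For every small $\gamma>0$, there are covert strategies with error at most $\epsilon=e^{-(\lambda+\gamma)k\Lambda}$ along a subsequence.

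Let $\theta$ attain the outer minimum in $\kappa$, and take $t,\tau$ from Lemma 3. After passing to a further subsequence, one partner $\theta'$ minimizes $\operatorname{tr}(\tau H_{\theta\theta'})$ for all $n$. With $Y(z)$ from Lemma 7, define
$$\varphi(z)=\langle\Psi(V),\Psi(Y(z))\rangle,$$
$$f(z,\zeta)=\big\langle\Psi(V),\Gamma\,\Psi\big((\Pi+\zeta\Pi^\perp)Y(z)\big)\big\rangle=\sum_{j,l\ge0}f_{jl}z^j\zeta^l .$$
On the unit disc, $\varphi(z)$ and $f(z,1)$ have modulus at most one. By (11), they differ by at most $\sqrt\epsilon$. We show that covertness keeps $\varphi$ large near $1$, while reliability forces $f(\cdot,1)$ to nearly vanish to high order at $0$.

*Step 1: the derivative at one.* Let $\rho_i$ be the $i$th input state under $\theta$. Differentiate one channel use at a time. The isometries following that use cancel, so
$$\varphi'(1)=\sum_{i=1}^n\operatorname{tr}\Big(\rho_iV^\dagger\frac{dY}{dz}(1)\Big)\overset{(a)}\le nt\big(\operatorname{tr}(\tau H)+\gamma\big)\overset{(b)}\le(\kappa+C\gamma+o(1))k.\tag{13}$$
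Here $(a)$ uses Lemma 7, and $(b)$ uses Lemma 3 and the choice of $\theta,\theta'$. The constant $C$ in (13) does not depend on $\gamma$.

*Step 2: the Taylor coefficients at zero.* The Schwarz lemma gives $\|\Pi(Y(z)-V')\|\le\|Y(z)-Y(0)\|\le2|z|$. By Lemma 6 and (11),
$$|f(z,\zeta)|\le\sqrt\epsilon\,e^{Cn|z|^2}\qquad(|z|<1,\ |\zeta|\le\zeta_0).$$
Cauchy's estimate with $|z|=\sqrt{k/n}$ yields, for $j<\lambda k$,
$$|f_{jl}|\le\sqrt\epsilon\,e^{Ck}e^{j\Lambda/2}\zeta_0^{-l}\le e^{Ck-\gamma k\Lambda/2}\zeta_0^{-l}.\tag{14}$$

By compactness, there is $\zeta_1>1$ with $\|Y(z)|_{A'}\|\le1/\zeta_1$ for $|z|\le1/2$. By item 1 of Lemma 7, $(\Pi+\zeta\Pi^\perp)Y(z)$ is then a contraction for $|z|\le1/2$ and $|\zeta|\le\zeta_1$. Hence
$$|f_{jl}|\le2^j\zeta_1^{-l}.\tag{15}$$

Choose $\alpha\in(0,1)$ with $\zeta_0^\alpha\zeta_1^{1-\alpha}>1$. The geometric mean of (14) and (15), with weights $\alpha$ and $1-\alpha$, is summable in $l$. Thus
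$$\sum_{j<\lambda k}\sum_l|f_{jl}|\le e^{O(k)-\alpha\gamma k\Lambda/2}=o(1).$$
Subtract the terms of degree less than $\lambda k$ from $f(z,1)$. The remainder is bounded by $1+o(1)$ and vanishes to order at least $\lambda k$. By the Schwarz lemma, uniformly on the disc,
$$|f(z,1)|\le|z|^{\lambda k}+o(1).\tag{16}$$

*Step 3: comparison.* Fix $x>0$ and take $z=1-x/k$. Combining (12), (13), and (16) and letting $n\to\infty$ gives
$$e^{-\lambda x}\ge1-(\kappa+C\gamma)x.$$
Letting $x\to0$ shows that $\lambda\le\kappa+C\gamma$. Since $\gamma$ can be arbitrarily small, $\lambda\le\kappa$. ∎

### E. Proof of Theorem 3

The basic strategy is allowed in all three cases. Take $N=n$ and let $K$ be a small multiple of $k$. By (6), the strategy is covert and has error $e^{-\Omega(k)}$.

For the converses, we keep the notation of Section V-D and put $u=\Pi^\perp V|_{A'}$. Lemma 3 gives $nt\le C_1k$ for a constant $C_1>0$. We may assume $\epsilon\le1/16$.

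*Case 1.* Let $\phi$ be the state of the $n$ inputs. For $M\in\mathcal L(A')$, put
$$G(M)=\operatorname{tr}\big(\phi\,(\pi_0+M)^{\otimes n}\big).$$
Then $|G(M)|\le1$ for $\|M\|\le1$. The expected number of non-innocent inputs is $nt$, so Jensen's inequality gives $G(\mathbf 1_{A'}/2)\ge2^{-nt}$.

Let $Y=\Pi V'+x$, where $x:A'\to B\otimes F_1$ and $\|x\|\le\zeta_0$. By Lemma 6, $Y=TV'$ with $\|T\|\le1$. Since $V^\dagger Y=\pi_0+v^\dagger w+u^\dagger x$, (11) gives
$$|G(v^\dagger w+u^\dagger x)|=|\langle\Psi(V),\Psi(Y)\rangle|\le2\sqrt\epsilon.$$
The map $u$ is injective, so this bound holds on a fixed neighborhood of $v^\dagger w$.

The polynomial $z\mapsto G((1-z)v^\dagger w+z\mathbf 1_{A'}/2)$ is therefore bounded by $2\sqrt\epsilon$ on a fixed disc around $0$. Both endpoints are strict contractions, so it is bounded by $1$ on a fixed bounded convex neighborhood of $[0,1]$. The two-constants theorem [25, Sec. 4.3] bounds its modulus at $1$ by $(2\sqrt\epsilon)^\alpha$, where the harmonic measure $\alpha>0$ depends only on these two sets. Hence $\log(1/\epsilon)=O(k)$.

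*Case 2.* Condition on the past. Let $t_i$ be the weight of the $i$th input on $A'$, and let $p,p'$ be the distributions of the next outcome under $\theta,\theta'$. By (A3), $C\mathcal N_{\theta'}-\mathcal N_\theta$ is completely positive for some $C$, so $p\le Cp'$.

The operator $V^\dagger V'$ is $\pi_0$ plus a contraction on $A'$. Monotonicity of fidelity therefore gives $\sum\sqrt{pp'}\ge1-2t_i$. Consequently,
$$\mathbb D(p\|p')\le\sum\frac{(p-p')^2}{p'}\le(1+\sqrt C)^2\sum(\sqrt p-\sqrt{p'})^2\le4(1+\sqrt C)^2t_i .$$
The chain rule and data processing yield $(1-\epsilon)\log(1/\epsilon)-\log2\le4(1+\sqrt C)^2nt=O(k)$.

*Case 3.* Choose partners with $v=w$, so that $\Pi V=\Pi V'$. Set $Y(z)=(\Pi+z\Pi^\perp)V$. Define $\varphi$ as before, and let $f(z)=\langle\Psi(V),\Gamma\Psi(Y(z))\rangle$.

We have $|f|\le1$ on the closed unit disc. By Lemma 6 and (11), $|f|\le\sqrt\epsilon$ for $|z|\le\zeta_0$. Hadamard's three-circles theorem gives
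$$|f(z)|\le\epsilon^{\log z/(2\log\zeta_0)}\qquad(\zeta_0\le z<1).$$
Also $\varphi'(1)=nt\operatorname{tr}(\tau u^\dagger u)\le C_1k$. At $z=1-1/(4C_1k)$, (11) and (12) give $|f(z)|\ge1/2-\sqrt\epsilon\ge1/4$. Hence $\log(1/\epsilon)=O(k)$. ∎

## Appendix A: Proofs of Lemmas 1 and 3

For states $\omega$ and $\sigma>0$, Taylor's formula gives
$$\mathbb D(\omega\|\sigma)=\int_0^1(1-s)\,\|\omega-\sigma\|^2_{(1-s)\sigma+s\omega}\,ds.$$
The integral defining $\mathcal J$ shows that $\|X\|^2_{\sigma'}\le\lambda^{-1}\|X\|^2_\sigma$ whenever $\sigma'\ge\lambda\sigma$. We obtain three bounds:
$$\begin{aligned}
\mathbb D(\omega\|\sigma)&\le\|\omega-\sigma\|_\sigma^2&&\text{always},\\
\mathbb D(\omega\|\sigma)&\le\|\omega-\sigma\|_\sigma^2/(2\lambda)&&\text{if }\omega\ge\lambda\sigma,\\
\mathbb D(\omega\|\sigma)&\ge\|\omega-\sigma\|_\sigma^2/(2\lambda)&&\text{if }\omega\le\lambda\sigma.
\end{aligned}\tag{17}$$

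The map $\mathcal J_\sigma$ is positive and $\mathcal J_\sigma(\sigma)=\mathbf 1$. Therefore
$$-b\sigma\le X\le b\sigma\quad\Longrightarrow\quad\|X\|_\sigma^2\le b\|X\|_1.\tag{18}$$

Differentiating $\log((\sigma+sX)\otimes\sigma')$ at $s=0$ gives, for a state $\sigma'>0$,
$$\mathcal J_{\sigma\otimes\sigma'}(X\otimes\sigma')=\mathcal J_\sigma(X)\otimes\mathbf 1.\tag{19}$$
Thus tensoring with $\sigma'$ preserves the norm. Moreover, $X\otimes\sigma'$ is orthogonal to every operator whose partial trace over the second factor vanishes.

*Proof of Lemma 1.* Write $\sigma=\sigma_\theta$. For round $j$, put $\sigma_Z=\sigma^{\otimes(j-1)L}$ and
$$\Delta_j=(\mathrm{id}\otimes\mathcal E_\theta)(\rho^{(j)}_{ZA})-\rho_Z^{(j)}\otimes\sigma .$$
Then $\operatorname{tr}_W\Delta_j=0$. Let $\omega_j$ be Willie's state after $j$ rounds, so that $\rho_Z^{(j)}=\omega_{j-1}$. By (4),
$$\omega_j-\omega_{j-1}\otimes\sigma^{\otimes L}=\frac1L\sum_i(\Delta_j)_{ZW_i}\otimes\sigma^{\otimes(L-1)}.$$

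Telescoping expresses $\omega_m-\sigma^{\otimes mL}$ as a sum of terms indexed by $(j,i)$. Consider distinct indices $(j',i')$ and $(j,i)$ with $j'\le j$. At position $(j,i)$, the first term has a tensor factor $\sigma$, and the second has zero partial trace. By (19), the terms are orthogonal, so
$$\|\omega_m-\sigma^{\otimes mL}\|^2_{\sigma^{\otimes mL}}=\frac1L\sum_{j=1}^m\|\Delta_j\|^2_{\sigma_Z\otimes\sigma}.\tag{20}$$

Every bipartite state satisfies $\rho_{ZW}\le(\dim W)\rho_Z\otimes\mathbf 1\le C\rho_Z\otimes\sigma$, as one sees by averaging over the Weyl operators on $W$. Induction gives $\omega_j\le C^j\sigma^{\otimes jL}$ and $\pm\Delta_j\le C^j\sigma_Z\otimes\sigma$. Since $\|\Delta_j\|_1\le2$, the first claim follows from (17), (18), and (20).

Under (5), the difference $\Delta_j-\sigma_Z\otimes\mathcal E_\theta(X)$ tends to zero in trace norm. It also lies between fixed multiples of $\sigma_Z\otimes\sigma$. By (18) and (19), $\|\Delta_j\|_{\sigma_Z\otimes\sigma}\to\|\mathcal E_\theta(X)\|_\sigma$. The idle coin ensures $\omega_m\ge\lambda\sigma^{\otimes mL}$, so the second claim follows from (17) and (20). ∎

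*Proof of Lemma 3.* Let $\bar\omega=\sigma_\theta+t\mathcal E_\theta(X_{\tau,c})$ be the average of Willie's single-use marginals. Subadditivity of entropy and convexity give $\delta\ge n\mathbb D(\bar\omega\|\sigma_\theta)$. Since $\delta/n\to0$, Pinsker's inequality gives $\bar\omega\le(1+o(1))\sigma_\theta$ uniformly. The last bound in (17) yields $\delta\ge(1-o(1))nt^2\eta_\theta(\tau)/2$. Under (A4), the continuous function $\eta_\theta$ has a positive minimum. ∎

## Appendix B: Proof of Lemma 2

Alice uses three stages, in fixed disjoint time slots. Only classical data pass between stages, and unused slots are idle.

1. She stays idle for $\lfloor\gamma n\rfloor$ uses and identifies $\mathcal N_\theta(\pi_0)$ with error $e^{-\Omega(n)}$. She then runs the basic strategy in $\lfloor\gamma n\rfloor$ uses. The number of probes is a multiple of $k$ small enough that the divergence is at most $\gamma\delta/2$. If the estimate is inconsistent with the identified idle output, she replaces it by a consistent one. Call the result $\hat\theta$.
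2. If $\hat\theta\notin\widetilde\Theta$, she outputs it. Otherwise, she runs the test for $\hat\theta$ and outputs $\hat\theta$ if it accepts.
3. After a rejection, she runs the basic strategy in $\lfloor\gamma n\rfloor$ uses with $O(k\Lambda)$ probes, and outputs its estimate. By (6), the error can be made at most $e^{-e_n}$, with divergence $O(\delta\Lambda^2)$.

A wrong output requires a wrong idle output in stage 1, acceptance of a partner in stage 2, or an error in stage 3. The total probability is at most $e^{-\Omega(n)}+2e^{-e_n}\le3e^{-e_n}$.

For covertness, let $x$ be the classical history before a stage. Willie's state after that stage has the form $\sum_xp_x\omega^x_Z\otimes\omega^x_{Z'}$, where $Z$ holds his earlier outputs and $Z'$ the new ones. By strong subadditivity, the conditional entropy of $Z'$ given $Z$ is at least the average entropy of the $\omega^x_{Z'}$. Therefore
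$$\mathbb D(\omega_{ZZ'}\|\sigma_Z\otimes\sigma_{Z'})\le\mathbb D(\omega_Z\|\sigma_Z)+\sum_xp_x\mathbb D(\omega^x_{Z'}\|\sigma_{Z'}),$$
where $\sigma_Z$ and $\sigma_{Z'}$ are the idle states.

Under $\theta$, both a wrong guess and entry into stage 3 have probability $e^{-\Omega(k)}$. The total divergence is thus at most
$$\tfrac12\gamma\delta+(1-\gamma)\delta+e^{-\Omega(k)}O(\delta\Lambda^2)\le\delta$$
for large $n$. ∎

## Appendix C: Proof of Lemma 4

We design the circuit through its Gram matrices, a method from quantum query complexity [26]. Write $[x,y]$ for the Gram matrix of the pair $(x,x-y)$. Two pairs with the same matrix are related by a partial isometry.

Let $g_1=\|(v-w)a\|^2>0$, and fix an integer $j_0\ge\max\{1,4\|a-Qa\|^2/g_1\}$. Put $b_j=a$ for $j\le j_0$ and $b_j=Qa$ for $j>j_0$. By (10), $g(a,b_j)\ge g_1$ for all $j$, and $g(a,b_j)=\langle a,Ha\rangle$ for $j>j_0$. With $h=s/m$, define
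$$G_j=\begin{pmatrix}1&0\\0&0\end{pmatrix}+h\sum_{i=1}^j\big([va,wb_i]-[a,b_i]\big),\qquad N_j=G_{j-1}-h[a,b_j].$$

We claim that $N_j\ge0$ for $1\le j\le m$. First, $N_1=\operatorname{diag}(1-h,0)$. For $j\ge2$,
$$(N_j)_{11}\ge1-jh,\qquad|(N_j)_{12}|\le Cjh,$$
$$(N_j)_{22}\ge h\big((j-1)g_1-\|a-b_j\|^2\big)\ge jhg_1/4.$$
Since $jh\le s$, the claim holds whenever $s\le\min\{1/2,g_1/(8C^2)\}$.

Choose $\xi_j,\xi_j'\in\mathbb C^2$ with $[\xi_j,\xi_j']=N_j$. Set $x_j=\sqrt h\,a\oplus\xi_j$ and $y_j=\sqrt h\,b_j\oplus\xi_j'$. Then
$$[x_j,y_j]=G_{j-1},\qquad[(v\oplus\mathbf 1)x_j,(w\oplus\mathbf 1)y_j]=G_j.$$
In particular, $x_1=y_1$ is a unit vector, which we take as the initial vector. For $j<m$, let $U_j$ be a partial isometry taking the pair after query $j$ to $(x_{j+1},y_{j+1})$.

Let $(x,y)$ be the pair after the last query, and let $U_m$ project onto $y^\perp$. The click probability for $w$ is zero. The Gram determinant is $\det G_m=\|y\|^2\|U_mx\|^2$, and $\|y\|\le1$. Hence
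$$\|U_mx\|^2\ge\det G_m\ge(1-s)\,s\,(1-j_0/m)\langle a,Ha\rangle-C^2s^2.$$
This is at least $s(\langle a,Ha\rangle-\gamma)$ for small $s$ and large $m$. ∎

## Appendix D: Proof of Lemma 5

For $y\in\mathcal L(B)\cong B\otimes F_0$, let $\hat y=y\beta^{-1/2}$. This operator on $B$ satisfies $\hat y\Phi=y$. Define $\Xi:\mathcal L(B)\otimes B^{\otimes L}\to\mathbb C^L\otimes B^{\otimes L}$ by
$$\Xi(y\otimes\psi)=\frac1{\sqrt L}\sum_i|i\rangle\otimes\hat y_i\psi,$$
where $\hat y_i$ acts on the $i$th factor. Set
$$D_L=2(\mathbf 1+\Xi^\dagger\Xi)^{-1}\Xi^\dagger.$$
This is a contraction, because $2x/(1+x^2)\le1$.

Let $\|a\|=1$, $y=v_\vartheta a$, and $y'=\Pi^\perp V_\vartheta a$. The vector to be decoded is $\Xi(y\otimes\Phi^{\otimes L})+\chi$, where
$$\chi=L^{-1/2}\sum_i|i\rangle\otimes y'_i\otimes\Phi^{\otimes(L-1)}.$$

In an orthonormal basis $\{e_\alpha\}$ of $\mathcal L(B)$, the $(\alpha,\alpha')$ block of $\Xi^\dagger\Xi-\mathbf 1$ is
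$$\frac1L\sum_i\big(\hat e_\alpha^\dagger\hat e_{\alpha'}-\langle e_\alpha,e_{\alpha'}\rangle\mathbf 1\big)_i .$$
Each summand has zero expectation in $\Phi$. Applied to $\Phi^{\otimes L}$, the $L$ summands therefore give orthogonal vectors of bounded norm. Since $D_L\Xi-\mathbf 1=(\mathbf 1+\Xi^\dagger\Xi)^{-1}(\Xi^\dagger\Xi-\mathbf 1)$, we obtain
$$\|(D_L\Xi-\mathbf 1)(y\otimes\Phi^{\otimes L})\|\le C/\sqrt L.$$

Next,
$$\Xi^\dagger\chi=\frac1L\sum_i\sum_\alpha e_\alpha\otimes(\hat e_\alpha^\dagger y')_i\otimes\Phi^{\otimes(L-1)}.$$
In the $i$th term, the $i$th environment lies in $F_1$ and all others lie in $F_0$. These terms are again orthogonal and bounded. Hence $\|D_L\chi\|\le2\|\Xi^\dagger\chi\|\le C/\sqrt L$, and the triangle inequality completes the proof. ∎

## Appendix E: Proof of Lemma 7

Set $Y(z)|0\rangle=\Phi$. In the rest of the proof, all maps are restricted to $A'$. Write $V=v+u$ with $u=\Pi^\perp V$, so that $u^\dagger u=\mathbf 1-v^\dagger v$.

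*Step 1: the value at zero.* The operator $Q$ in (10) is invertible, because $\|w^\dagger v\|<1$. Taking $b=0$ in (10) gives
$$Q^\dagger(\mathbf 1-w^\dagger w)Q=H+u^\dagger u.$$
Thus $x=uQ^{-1}$ satisfies $x^\dagger x\le\mathbf 1-w^\dagger w$. The ranges of $w$ and $x$ are orthogonal, so
$$Y_0=w+(1-\gamma)x$$
is a strict contraction. It satisfies $\Pi Y_0=w$, and its range is orthogonal to $\Phi$.

For $b=Qa+e$, identity (10) and convexity of the squared norm give
$$\begin{aligned}
\|Va-Y_0b\|^2-\|a-b\|^2&=\langle a,Ha\rangle-\langle e,(\mathbf 1-w^\dagger w)e\rangle+\|\gamma ua-(1-\gamma)xe\|^2\\
&\le\langle a,Ha\rangle+\gamma\|a\|^2.
\end{aligned}\tag{21}$$
Define the invertible operator $U=(\mathbf 1-Y_0^\dagger Y_0)^{-1}(\mathbf 1-Y_0^\dagger V)$, and put
$$\widetilde H=U^\dagger(\mathbf 1-Y_0^\dagger Y_0)U=(\mathbf 1-V^\dagger Y_0)U>0.$$
At $b=Ua$, the left side of (21) equals $\langle a,\widetilde Ha\rangle$. Hence $\widetilde H\le H+\gamma\mathbf 1$.

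*Step 2: interpolation.* Let
$$D(z)=z\mathbf 1+(1-z)U,\qquad N(z)=zV+(1-z)Y_0U.$$
Expanding and using $V^\dagger V=\mathbf 1$ gives
$$D(z)^\dagger D(z)-N(z)^\dagger N(z)=\big(2\operatorname{Re}(\bar z(1-z))+|1-z|^2\big)\widetilde H=(1-|z|^2)\widetilde H.$$
For $|z|<1$, it follows that $D(z)$ is invertible and that $Y(z)=N(z)D(z)^{-1}$ is a strict contraction. Its range is orthogonal to $\Phi$, since the ranges of $V$ and $Y_0$ are.

Because $D(1)=\mathbf 1$, the map $Y$ is also holomorphic near $1$. Finally, $Y(0)=Y_0$, $Y(1)=V$, and
$$V^\dagger\frac{dY}{dz}(1)=V^\dagger(V-Y_0)U=\widetilde H.\qquad∎$$
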